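\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\dens}{\mathrm{dens}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Hess}{Hess}

\title{Semiclassical almost isometry\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mathfrak{S}$ be an isodrastic leaf of half-weighted Bohr--Sommerfeld
Lagrangian submanifolds in a Hodge manifold. Paoletti proved that the
Weinstein 2-form of $\mathfrak{S}$ and its companion metric are the leading
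terms in asymptotic expansions for the pull-back of the Fubini--Study
structure by the BPU maps. We give a short proof of these expansions, to all
orders and uniformly in families. Its only non-elementary ingredient is
H\"ormander's $L^2$ estimate; no asymptotics of the Szeg\H{o} or Bergman kernel
are used.
\end{abstract}

\section{Introduction}

Let $(M,J)$ be a compact connected complex manifold of dimension $n$, and
$A\to M$ a Hermitian holomorphic line bundle with curvature $-i\omega$, where
$\omega$ is K\"ahler. Put $H_k=H^0(M,A^{\otimes k})$. Tian and Zelditch
\cite{tian}, \cite{z} showed that $\omega$ can be recovered as $k\to+\infty$
from the Kodaira maps $M\to\mathbb{P}(H_k^*)$. Paoletti \cite{p} found a
counterpart in which the points of $M$ are replaced by half-weighted
Bohr--Sommerfeld Lagrangian submanifolds. There the role of $\omega$ is played
by the 2-form of Weinstein \cite{w}, and that of the Kodaira maps by the
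projectivized BPU maps $\Phi_k$ of Borthwick, Paul and Uribe \cite{bpu} (see
also \cite{gt}), with values in $\mathbb{P}H_k$. The aim of this note is to
prove his theorem by simpler means.

Let $\mathfrak{S}$ consist of the pairs $(L,\lambda)$, where $L$ ranges over a
Hamiltonian isotopy class of compact connected Bohr--Sommerfeld Lagrangian
submanifolds, and $\lambda$ is a real half-density on $L$ with
$\int_L\lambda^2=1$. Let $r$ be the order of the holonomy group of $A|_L$. A
tangent vector $W=W(f,\ell)$ at $(L,\lambda)$ is given by a real function $f$
and a real half-density $\ell$ on $L$ (\S\ref{sec:leaves}), subject to
\begin{equation}\label{eq:constraints}
\int_Lf\,\lambda^2=\int_L\ell\,\lambda=0 .
\end{equation}
If $W'=W(f',\ell')$ is another one, the Weinstein form and the associated
semidefinite metric are
\[
\Omega(W,W')=2\int_L(f\ell'-f'\ell)\,\lambda,\qquad
G(W,W')=2\int_L(ff'\lambda^2+\ell\,\ell').
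\]
The maps $\Phi_k$ and the Fubini--Study tensors are defined in
\S\ref{sec:bpu}; Remark \ref{rem:normalization} compares our normalizations
with those of \cite{p}.

\begin{thm}\label{thm:main}
Let $W=W(f,\ell)$ and $W'=W(f',\ell')$ be tangent to $\mathfrak{S}$ at
$(L,\lambda)$. For all large multiples $k$ of $r$ the map $\Phi_k$ is defined
at $(L,\lambda)$, and as $k\to+\infty$ through such multiples
\begin{align*}
\Phi_k^*(\omega_{FS})\big(W(f,k\ell),W(f',k\ell')\big)
 &\sim k^2\,\Omega(W,W')+\sum_{j\ge1}k^{2-j}\,\Omega_j(W,W'),\\
\Phi_k^*(g_{FS})\big(W(f,k\ell),W(f',k\ell')\big)
 &\sim k^2\,G(W,W')+\sum_{j\ge1}k^{2-j}\,G_j(W,W'),
\end{align*}
with $\Omega_j$, $G_j$ independent of $k$. Moreover, let
$K\subseteq T\mathfrak{S}$ be the image of a compact subset of $\mathbb{R}^d$
under a smooth map. If $W=cV$ and $W'=c'V'$, where $V,V'\in K$ have the same
base point and $c,c'\in\mathbb{R}$, then the remainders after the terms with
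$j<N$ are at most $C_{K,N}\,|cc'|\,k^{2-N}$ for $k\ge k_K$.
\end{thm}

This is Theorem 1 of \cite{p}, with the small addition that the half-integer
powers of $k$ allowed there do not occur. The proof in \cite{p} differentiates
a Fourier integral representation of a Legendrian delta function. It then finds
the scaling asymptotics of the four resulting terms, by the Boutet de
Monvel--Sj\"ostrand parametrix and the stationary phase analysis of \cite{dp},
and integrates their products over a tube around $L$.

We use instead one observation twice: the Cauchy--Riemann equations convert a
derivative normal to $L$ into a tangential one, which can be integrated by
parts. The first use shows that the derivative of a BPU state is exactly a BPU
state on the same $L$, with a complex amplitude (Proposition
\ref{prop:differential}). The second identifies BPU states with projections of
explicit Gaussian sections (Lemma \ref{lem:average}). H\"ormander's estimate
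then yields their Hermitian products to all orders (Proposition
\ref{prop:expansion} and Corollary \ref{cor:products}).

The expansions for a fixed $L$ are known \cite{bpu}, \cite{dp}, \cite{ioos},
\cite{tiba2}, \cite{tiba3}; see \cite{ioos} for the absence of half-integer
powers. In those papers they are deduced from the microlocal structure of the
Szeg\H{o} projector or from the off-diagonal expansion of the Bergman kernel,
and it is this input that Lemma \ref{lem:average} removes. Several of our tools
are borrowed. The description of BPU states by duality is in \cite{ioos}.
Solomon and Yavetz \cite[\S2]{sy} compute the exact derivative of the dual
functional when the weight is the restriction of a holomorphic volume form;
Proposition \ref{prop:differential} is the analogue for arbitrary half-weights.
Almost holomorphic extension followed by an $L^2$ correction goes back to
\cite{hw} and \cite{nw}. For the resulting Gaussian sections along a
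Bohr--Sommerfeld submanifold see \cite{ch}, \cite{v}, \cite{sy} and especially
\cite[\S2]{tiba2}; Lemmas \ref{lem:sup} and \ref{lem:frame} belong to this
standard material. Tiba \cite{tiba1}, \cite{tiba2} also compares $L^2$ norms on
$L$ and near $L$ to leading order, by the Jensen--Lelong formula on Grauert
tubes. Finally, moving an integral across totally real slices is a device
familiar from the Baouendi--Treves approximation theorem \cite{bt}.

Our argument uses the integrability of $J$, so it does not address the almost
K\"ahler extension suggested in \cite{p}.

\section{Preliminaries}

We give $M$ the metric $g=\omega(\cdot,J\cdot)$ and write $\dens_Z$ for the
Riemannian density of a submanifold $Z$. On sections of $A^{\otimes k}$,
$\langle\,,\rangle$ is the $L^2$ product, linear in the first argument,
$\|\cdot\|$ is its norm, $\|\cdot\|_\infty$ is the supremum norm, and $\Pi_k$
is the orthogonal projector onto $H_k$. Spaces $\Cinf$ consist of complex
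functions. Throughout, $k$ is a large multiple of $r$, and constants $C$ are
independent of $k$.

\subsection{Half-weighted Lagrangian and Planckian submanifolds}
\label{sec:leaves}

Let $\varpi:X\to M$ be the unit circle bundle of $A^*$, $\partial_\theta$ the
generator of the circle action and $\alpha$ the connection form, so that
$\alpha(\partial_\theta)=1$ and $d\alpha=\varpi^*\omega$. Write $Y^\sharp$ for
the horizontal lift of $Y\in TM$. A section $s$ of $A^{\otimes k}$ defines a
function $\hat s(x)=x^{\otimes k}(s)$ on $X$. For $s\in H_k$,
\begin{equation}\label{eq:CR}
\partial_\theta\hat s=ik\,\hat s,\qquad
(JY)^\sharp\hat s=i\,Y^\sharp\hat s .
\end{equation}

A compact connected Lagrangian submanifold $L$ is \emph{Bohr--Sommerfeld} if
the flat bundle $X|_L$ has finite holonomy group, of order $r$ say. The
horizontal leaves $P\subseteq X|_L$ are then $r$-fold covers of $L$, called its
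\emph{Planckian} lifts, and any two differ by a rotation. Hamiltonian isotopies
preserve the holonomy, so $r$ is constant on $\mathfrak{S}$ \cite{w}.

Given a smooth path $(L_t,\lambda_t)$ in $\mathfrak{S}$ through $(L,\lambda)$,
choose diffeomorphisms $\iota_t:L\to L_t$, with $\iota_0=\mathrm{id}$, whose
initial velocity $v$ is normal to $L$. (In \cite{p}, $\iota_t^{-1}$ is the
projection of a Weinstein neighborhood with fibers perpendicular to $L$.) The
tangent vector of the path is $W(f,\ell)$, where $f$ and $\ell$ are determined
by (\ref{eq:constraints}) and
\[
\omega(v,\cdot)|_{TL}=df,\qquad \ell=\partial_t|_{t=0}\,\iota_t^*\lambda_t .
\]
Thus $v=-J\grad f$, the gradient being taken on $L$. For a half-density $\ell$
on $L$ we write $\ell=S_\ell\,\dens_L^{1/2}$.

\subsection{BPU states and their projectivization}\label{sec:bpu}

Fix a Planckian lift $P$ of $L$, and let $s$ be a smooth section of
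$A^{\otimes k}$. Since $r$ divides $k$, the function $\hat s|_P$ descends to a
function $R_ks$ on $L$, and $|R_ks|=|s|$ there.

\begin{defn}
The \emph{BPU state} of amplitude $a\in\Cinf(L)$ is the element $u_k(a)\in H_k$
such that
\begin{equation}\label{eq:state}
\langle s,u_k(a)\rangle=\int_L(R_ks)\,\bar a\;\dens_L\qquad(s\in H_k).
\end{equation}
We set $\widetilde\Phi_k(P,\lambda)=u_k(S_\lambda)$ and, where this is nonzero,
$\Phi_k(L,\lambda)=[u_k(S_\lambda)]\in\mathbb{P}H_k$.
\end{defn}

The map $a\mapsto u_k(a)$ is complex linear. Rotating $P$ multiplies it by a
phase, so $\Phi_k$ is well defined. It is the map of \cite{p}: by
(\ref{eq:state}), $r\,u_k(S_\lambda)$ is the level $k$ Szeg\H{o} projection of
the distribution $\psi\mapsto\int_P\psi\,S_\lambda\,\dens_P$ on $X$.

If $\xi,\xi'\in H_k$ represent tangent vectors at $[u]\in\mathbb{P}H_k$, the
Fubini--Study tensors are given by
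\begin{equation}\label{eq:FS}
(g_{FS}+i\,\omega_{FS})(\xi,\xi')=2\,
\frac{\langle\xi,\xi'\rangle\langle u,u\rangle
-\langle\xi,u\rangle\langle u,\xi'\rangle}{\langle u,u\rangle^2}.
\end{equation}

\begin{rem}\label{rem:normalization}
Under the Riesz identification $\mathbb{P}H_k\cong\mathbb{P}(H_k^*)$, the
hyperplane bundle has curvature $-i\omega_{FS}$, so $\omega$ and $\omega_{FS}$
are normalized alike. The factor $2$ in (\ref{eq:FS}) is absent from \cite{p};
without it the leading coefficients would be $\Omega/2$ and $G/2$. Also, the
introduction of \cite{p} writes the curvature as $-2\pi i\omega$, whereas the
computation there lifts $W(f,\ell)$ by the contact field
$v^\sharp-f\partial_\theta$, which corresponds to curvature $-i\omega$. We
follow the computation. In the former convention, Theorem \ref{thm:main} is to
be applied to $2\pi\omega$.
\end{rem}

\subsection{Two estimates}

We quote one result, H\"ormander's $L^2$ estimate (\cite{h},
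\cite[Ch.~VIII, \S6]{dem}), in the following form: \emph{for all large $k$,
every smooth section $w$ of $A^{\otimes k}$ satisfies}
$\|w-\Pi_kw\|\le\|\dbar w\|$.

\begin{lem}\label{lem:sup}
For $s\in H_k$ and for every smooth section $w$ of $A^{\otimes k}$,
\[
\|s\|_\infty\le Ck^n\|s\|,\qquad
\|w-\Pi_kw\|_\infty\le Ck^n\|\dbar w\|_\infty .
\]
\end{lem}

\begin{proof}
Let $\psi$ be smooth on the ball $|z|\le\varepsilon$ of $\mathbb{C}^n$. By the
Cauchy--Pompeiu formula, $\psi(0)$ differs from the mean of $\psi$ on a circle
$S^1\cdot z$ by at most $C\varepsilon\sup|\dbar\psi|$. Averaging over $z$ gives
$|\psi(0)|\le C(\varepsilon^{-n}\|\psi\|_{L^2}+\varepsilon\sup|\dbar\psi|)$.
Cover $M$ by finitely many holomorphic charts with holomorphic frames of $A$.
On a ball of radius $\varepsilon=1/k$, the norm of the $k$-th power of such a
frame varies by a bounded factor. Hence
$\|w\|_\infty\le C(k^n\|w\|+\|\dbar w\|_\infty)$. Apply this to $s$ and to
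$w-\Pi_kw$, using H\"ormander's estimate for the latter.
\end{proof}

\subsection{Gaussian frames along a Lagrangian submanifold}

Call a function or form \emph{flat} if it vanishes to infinite order along $L$.
Let $(q,p)$ be real coordinates on a neighborhood $U$ of a point of $L$,
ranging over a product of two small balls, with $L\cap U=\{p=0\}$. Since
$TL\cap JTL=0$, the forms $\dbar p_1,\dots,\dbar p_n$ are independent on $U$.
Let $Z_1,\dots,Z_n$ be the vector fields of type $(0,1)$ with
$Z_jp_m=\delta_{jm}$. They commute, since their brackets have type $(0,1)$ and
annihilate $p$.

Every $a\in\Cinf(L\cap U)$ has an extension $\tilde a\in\Cinf(U)$ with
$\dbar\tilde a$ flat. Indeed, view $a$ as a function independent of $p$. By
Borel's lemma there is a function $\tilde a$ having the same Taylor series
along $L$ as the formal sum $\sum_\nu(-p)^\nu Z^\nu a/\nu!$, and $Z_j$ applied
to this sum telescopes to zero. If $a$ has compact support, we can take
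$\tilde a\in\Cinf_c(U)$, by inserting a cut-off equal to $1$ near the support
of $a$.

\begin{lem}\label{lem:frame}
Around every point of $L$ one can choose $U$, $(q,p)$ as above and a smooth
frame $\sigma$ of $A|_U$ such that:
\begin{enumerate}
\item $s=(R_ks)\,\sigma^k$ on $L\cap U$, for every section $s$ of
$A^{\otimes k}$;
\item $\dbar\sigma=\mu\otimes\sigma$ with $\mu$ flat;
\item $|\sigma|^2=e^{-|p|^2}$;
\item $\dens_M=\rho\,|dq\,dp|$, where $\rho(q,0)\,|dq|=\dens_L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma_0$ be a local holomorphic frame of $A$. The dual of a local sheet
of $P$ is a parallel unit section $a\,\sigma_0$ of $A|_L$. On a small $U$,
$\sigma=\tilde a\,\sigma_0$ is a frame satisfying 1 and 2.

Put $\phi=-\log|\sigma|^2$. At points of $L$, $\nabla\sigma$ has type $(1,0)$
and vanishes on $TL$, hence also on $JTL$. So $\phi$ and $d\phi$ vanish along
$L$, and $TL$ lies in the kernel of $\Hess\phi$. As
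$\partial\dbar\log|\tilde a|^2$ is flat, we have $\omega=i\partial\dbar\phi$ at
points of $L$. Therefore, for $Y\in TL$,
\[
2|Y|^2=2\,\omega(Y,JY)=\Hess\phi(Y,Y)+\Hess\phi(JY,JY)=\Hess\phi(JY,JY).
\]
By Taylor's formula $\phi=p^{T}Q(q,p)\,p$, with $Q$ smooth, symmetric and
positive definite near the origin. Replacing $p$ by $Q^{1/2}p$ and shrinking
$U$ gives 3. The displayed identity now says that $dp$ maps each normal space
of $L$ isometrically onto $\mathbb{R}^n$, which gives 4.
\end{proof}

\section{The differential of BPU maps and its asymptotics}

We begin with a formula that is exact at each level $k$. Let $\vec H$ be the
trace of the second fundamental form of $L$. For real $f\in\Cinf(L)$ set
\[
\Gamma_f=\tfrac12\,g(\vec H,J\grad f),\qquad
\zeta_f=\Gamma_f\,S_\lambda-i\dive(S_\lambda\grad f).
\]
All that will matter is that $\zeta_f$ is independent of $k$, linear in $f$,
and smooth in $(L,\lambda,f)$.

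\begin{prop}\label{prop:differential}
A path $(L_t,\lambda_t)$ with tangent vector $W(f,\ell)$ has a smooth family of
Planckian lifts $P_t$, with $P_0=P$, such that
\[
\partial_t|_{t=0}\,\widetilde\Phi_k(P_t,\lambda_t)
=u_k\big(S_\ell+ikfS_\lambda+\zeta_f\big).
\]
\end{prop}

\begin{proof}
The holonomy of $\iota_t^*X$ does not depend on $t$. By parallel transport from
a base point, $\iota_t$ therefore lifts to a smooth family
$\tilde\iota_t:P\to P_t$ with $\tilde\iota_0=\mathrm{id}$. Write its initial
velocity as $v^\sharp+\chi\,\partial_\theta$. Differentiating
$\tilde\iota_t^*\alpha=0$ by Cartan's formula gives $d\chi+df=0$ on $P$. After
composing $\tilde\iota_t$ with a rotation at constant speed, we may assume
$\chi=-f$.

For $s\in H_k$, (\ref{eq:state}) reads
\[
\big\langle s,\widetilde\Phi_k(P_t,\lambda_t)\big\rangle
=\int_L(\hat s\circ\tilde\iota_t)\cdot\iota_t^*\lambda_t\cdot
\iota_t^*\dens_{L_t}^{1/2}.
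\]
At $t=0$ the last two factors have derivatives $\ell$ and
$\Gamma_f\,\dens_L^{1/2}$, the latter by the first variation of volume. Since
$v=-J\grad f$ and $(\grad f)^\sharp$ is tangent to $P$, (\ref{eq:CR}) shows
that the first factor has derivative
\[
v^\sharp\hat s-f\,\partial_\theta\hat s=-i\,(\grad f)(R_ks)-ikf\,R_ks .
\]
After one integration by parts, the derivative of the integral is
\[
\int_L(R_ks)\,\Big[S_\ell-ikfS_\lambda+\Gamma_fS_\lambda
+i\dive(S_\lambda\grad f)\Big]\,\dens_L .
\]
The bracket is the complex conjugate of the stated amplitude.
\end{proof}

It remains to study the states $u_k(a)$ attached to a single $L$. We first
express the projection of a Gaussian section in terms of them.

\begin{lem}\label{lem:average}
Let $U$ and $\sigma$ be as in Lemma \ref{lem:frame}, and let $b\in\Cinf_c(U)$.
There are $b_j\in\Cinf(L)$, with $b_0=b|_L$, such that for every $N\ge1$
\[
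\Big\|\,(k/\pi)^{n/2}\,\Pi_k(b\,\sigma^k)-\sum_{j<N}k^{-j}\,u_k(b_j)\Big\|_\infty
=O(k^{2n-N}).
\]
\end{lem}

\begin{proof}
Let $s\in H_k$, and write $s=F\sigma^k$ on $U$. Then
\[
F|_L=R_ks,\qquad Z_jF=-k\,\mu(Z_j)\,F,\qquad
|F|\le e^{k|p|^2/2}\,\|s\|_\infty ,
\]
and
\[
\langle s,b\,\sigma^k\rangle=\int_{\mathbb{R}^n}I(p)\,e^{-k|p|^2}\,dp,
\qquad\text{where}\quad I(p)=\int F\,\bar b\,\rho\;dq .
\]
The field $Z_j-\partial/\partial p_j$ involves only derivatives in $q$. Hence,
for $\psi\in\Cinf_c(U)$,
\[
\frac{\partial}{\partial p_j}\int F\psi\,dq
=\int\dive_0(F\psi\,Z_j)\,dq=\int F\,D_j\psi\,dq,
\]
where $\dive_0$ is the Euclidean divergence in $(q,p)$ and
$D_j=Z_j+\dive_0Z_j-k\,\mu(Z_j)$. Iterating,
\[
\partial^\nu I(p)=\int F\,D^\nu(\bar b\rho)\,dq .
\]

Now $D^\nu(\bar b\rho)$ is a polynomial in $k$ of degree at most $|\nu|$, with
coefficients in $\Cinf_c(U)$. For $m\ge1$ the coefficient of $k^m$ is flat,
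because $\mu$ is; in particular it is $O(|p|^{2m})$. Consequently
\[
\partial^\nu I(0)=\langle s,u_k(\beta_\nu)\rangle,\qquad
|\partial^\nu I(p)|\le C\,(1+k|p|^2)^{|\nu|}\,e^{k|p|^2/2}\,\|s\|_\infty ,
\]
where $\bar\beta_\nu=\rho^{-1}D^\nu(\bar b\rho)|_L$ depends on neither $k$ nor
$s$, and $\beta_0=b|_L$. By Taylor's formula, for all $p\in\mathbb{R}^n$,
\[
\Big|I(p)-\sum_{|\nu|<2N}\frac{p^\nu}{\nu!}\,\langle s,u_k(\beta_\nu)\rangle\Big|
\le C\,|p|^{2N}(1+k|p|^2)^{2N}e^{k|p|^2/2}\,\|s\|_\infty .
\]

Integrate against the probability measure $(k/\pi)^{n/2}e^{-k|p|^2}dp$, and
substitute $p\mapsto p/\sqrt k$. The right side contributes
$Ck^{-N}\|s\|_\infty$. The monomial $p^\nu$ contributes
$\kappa_\nu k^{-|\nu|/2}$, where $\kappa_\nu$ is real, $\kappa_0=1$, and
$\kappa_\nu=0$ for odd $|\nu|$. Put
$b_j=\sum_{|\nu|=2j}\kappa_\nu\beta_\nu/\nu!$, and let $E\in H_k$ be the
difference in the statement. We have shown that
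$|\langle s,E\rangle|\le Ck^{-N}\|s\|_\infty$ for every $s\in H_k$. Taking
$s=E$ and using Lemma \ref{lem:sup},
\[
\|E\|_\infty^2\le Ck^{2n}\|E\|^2\le Ck^{2n-N}\|E\|_\infty .\qedhere
\]
\end{proof}

Set $T_ka=(\pi/k)^{n/2}R_ku_k(a)$. This function on $L$ does not depend on the
choice of $P$.

\begin{prop}\label{prop:expansion}
For every $a\in\Cinf(L)$ there are $a^{(m)}\in\Cinf(L)$, with $a^{(0)}=a$, such
that $T_ka\sim\sum_{m\ge0}k^{-m}a^{(m)}$ in the supremum norm. If $(L,a)$
depends smoothly on a parameter $\tau\in\mathbb{R}^d$, the expansion is uniform
for $\tau$ in compact sets.
\end{prop}

\begin{proof}
Suppose first that $a\in\Cinf_c(L\cap U)$, with $U$ as in Lemma
\ref{lem:frame}. For every $m$, the form
$\dbar(\tilde a\sigma^k)=(\dbar\tilde a+k\tilde a\mu)\,\sigma^k$ has norm at
most $C_m\,k\,|p|^{2m}e^{-k|p|^2/2}=O(k^{1-m})$. By Lemma \ref{lem:sup},
$R_k\Pi_k(\tilde a\sigma^k)=a+O(k^{-\infty})$. Lemma \ref{lem:average} with
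$b=\tilde a$ therefore provides $a_j\in\Cinf(L)$ such that, for all $N\ge1$,
\begin{equation}\label{eq:recursion}
T_ka=a-\sum_{1\le j<N}k^{-j}\,T_ka_j+O(k^{2n-N}).
\end{equation}
By a partition of unity, such a relation holds for every $a\in\Cinf(L)$.

Define recursively $a^{(0)}=a$ and $a^{(m)}=-\sum_{j=1}^m(a_j)^{(m-j)}$. We
claim that, for every $a$ and every $N\ge0$,
\[
T_ka=\sum_{m<N}k^{-m}a^{(m)}+O(k^{2n-N}).
\]
For $N=0$ this holds because Lemma \ref{lem:sup} and (\ref{eq:state}) give
\[
\|u_k(a)\|_\infty^2\le Ck^{2n}\|u_k(a)\|^2\le Ck^{2n}\|u_k(a)\|_\infty .
\]
For $N\ge1$ it follows by induction, on inserting in (\ref{eq:recursion}) the
claim of order $N-j$ for $a_j$. As $N$ is arbitrary, the expansion is proved.

For uniformity it is enough to work near one value $\tau_0$. Choose
diffeomorphisms of $M$ taking $L_{\tau_0}$ to $L_\tau$, smooth in $\tau$ and
equal to the identity at $\tau_0$. Use them to transport the partition of
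unity, the cut-offs, and the finitely many charts from which Lemma
\ref{lem:frame} starts. Choose $P$ smoothly in $\tau$ by parallel transport.
Borel's lemma applies with $\tau$ adjoined to the variables $q$, and all other
steps are explicit formulas. Thus the coordinates and
$\sigma,\mu,\rho,\tilde a,a_j,a^{(m)}$ are smooth in $\tau$ near $\tau_0$. The
constants of Lemma \ref{lem:sup} do not involve $L$. For given $N$, the
remaining constants are controlled by finitely many derivatives of finitely
many of these smooth objects on compact sets, so they are locally bounded in
$\tau$.
\end{proof}

Taking $s=u_k(a)$ in the definition of $u_k(b)$, we obtain:

\begin{cor}\label{cor:products}
For $a,b\in\Cinf(L)$,
\[
(\pi/k)^{n/2}\,\langle u_k(a),u_k(b)\rangle
\sim\int_La\,\bar b\;\dens_L+\sum_{m\ge1}k^{-m}\int_La^{(m)}\,\bar b\;\dens_L .
\]
The expansion is uniform when $(L,a)$ varies as in Proposition
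\ref{prop:expansion} and $\sup|b|$ stays bounded.
\end{cor}

\section{Proof of Theorem \ref{thm:main}}

Set $\gamma=S_\ell+ifS_\lambda$ and $\gamma'=S_{\ell'}+if'S_\lambda$, and
\[
u=u_k(S_\lambda),\qquad \xi=u_k(\gamma)+k^{-1}u_k(\zeta_f),\qquad
\xi'=u_k(\gamma')+k^{-1}u_k(\zeta_{f'}).
\]
By Corollary \ref{cor:products}, the four products $\langle u,u\rangle$,
$\langle\xi,u\rangle$, $\langle u,\xi'\rangle$ and $\langle\xi,\xi'\rangle$,
multiplied by $(\pi/k)^{n/2}$, have complete expansions in powers of $1/k$. In
view of $\int_L\lambda^2=1$ and (\ref{eq:constraints}), their constant terms
are respectively
\[
1,\qquad0,\qquad0,\qquad\int_L\gamma\,\overline{\gamma'}\,\dens_L .
\]
In particular $u\ne0$ for large $k$, so $\Phi_k$ is defined at $(L,\lambda)$.

By Proposition \ref{prop:differential}, the images of $W(f,k\ell)$ and
$W(f',k\ell')$ under $d\Phi_k$ are represented by $k\xi$ and $k\xi'$. Hence, by
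(\ref{eq:FS}),
\[
k^{-2}\,\Phi_k^*(g_{FS}+i\,\omega_{FS})\big(W(f,k\ell),W(f',k\ell')\big)
\]
has a complete expansion in powers of $1/k$, with constant term
\begin{align*}
2\int_L\gamma\,\overline{\gamma'}\,\dens_L
&=2\int_L(ff'\lambda^2+\ell\,\ell')+2i\int_L(f\ell'-f'\ell)\,\lambda\\
&=G(W,W')+i\,\Omega(W,W').
\end{align*}
Its real and imaginary parts are the two expansions of the theorem.

Finally, let $W$ and $W'$ range over $K$. Then $L$, $S_\lambda$, $\gamma$ and
$\zeta_f$ depend smoothly on the parameter of $W$, while $\gamma'$ and
$\zeta_{f'}$ stay bounded. The four expansions above are therefore uniform. So
is that of the quotient (\ref{eq:FS}), since
$(\pi/k)^{n/2}\langle u,u\rangle\to1$ uniformly. The bound for multiples of
elements of $K$ follows by bilinearity. \hfill$\square$

\end{document}
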